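# Uhlmann fidelity beyond pairs of Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the formula for the Uhlmann fidelity of two Gaussian states to two convex sets of generally non-Gaussian states. Each set consists of the outputs of a Gaussian channel fed with arbitrary fully separable states of any number of parties. Our main result expresses the largest fidelity between two such sets as an explicit exponential times a supremum over covariance matrices. This quantity is multiplicative with any other pair of channels. Channels without input give back the formula for two states. Another special case gives the exact Bures entanglement of every multipartite Gaussian state, previously known only for two parties. We also show that the fidelity of two $n$-mode Gaussian states has a general expression by radicals if and only if $n\le4$.

## I. Introduction

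The closeness of two quantum states is commonly measured by Uhlmann's fidelity [1],
$$\mathcal F(\rho',\rho'')=\big\|\sqrt{\rho'}\sqrt{\rho''}\big\|_1^2. \tag{1.1}$$
We use this definition for all positive trace-class operators. The fidelity is homogeneous in each argument, continuous in trace norm, bounded by $\mathrm{Tr}\rho'\,\mathrm{Tr}\rho''$, and never decreased by a channel.

For Gaussian states (GSs), it was first evaluated for one mode [2]. Marian and Marian [3] reduced the $n$-mode problem to a symplectic spectrum and obtained a closed two-mode formula. Banchi, Braunstein and Pirandola [4] identified that spectrum for every $n$ and wrote out the case $n=3$. Falco *et al.* [5] recently proved that Gaussian purifications attain the fidelity.

The applications that motivated Ref. [3] compare a state with a whole set of states, most of them non-Gaussian. A formula for Gaussian pairs then gives only a bound. For the distance from a symmetric two-mode GS to the separable states, the bound was conjectured to be tight [6]. The strongest result known to us is that of Gao and Adesso [7]. They proved tightness for every bipartite GS, and multiplicativity on products of GSs. Their proof uses Schmidt coefficients, which are unavailable for three or more parties. In that setting the optimization has been restricted to Gaussian competitors, even for pure states [8].

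Here we replace *both* arguments of Eq. (1.1) by sets. Let $\Phi'$ and $\Phi''$ be channels with a common output, each with its input shared among any number of parties. Define
$$\mathfrak F(\Phi',\Phi''):=\sup_{\sigma',\sigma''}\mathcal F\big(\Phi'(\sigma'),\Phi''(\sigma'')\big), \tag{1.2}$$
where $\sigma'$ and $\sigma''$ run over all fully separable states, that is, over the closed convex hulls of the pure product states. With one party on each side, this is the maximal output fidelity of Kitaev and Watrous [9]. With several parties it is not multiplicative for general channels [10]. We determine it for all Gaussian channels.

Section II recalls the phase-space formalism, and Sec. III derives two inequalities. Section IV states and proves the main result. Section V applies it to multipartite entanglement and then settles the range of closed formulae for two GSs. Section VI concludes.

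## II. Phase-space description of Gaussian states and channels

We write $\rho_{V,d}$ for the $n$-mode GS with covariance matrix (CM) $V$ and mean $d$. The vacuum CM is $I/2$, and $V+\frac i2J\ge0$, with $J$ the symplectic form. The state is faithful (injective) exactly when this inequality is strict.

According to Refs. [3,4],
$$\mathcal F(\rho_{V',d'},\rho_{V'',d''})=e^{-\frac12(d'-d'')^T(V'+V'')^{-1}(d'-d'')}\,\mathcal F_0(V',V''),\qquad \mathcal F_0=\Delta^{-1/2}\prod_{j=1}^n\Big(w_j+\sqrt{w_j^2-1}\Big). \tag{2.1}$$
Here $\Delta=\det(V'+V'')$. The numbers $\pm w_j$, with $w_j\ge1$, are the eigenvalues of
$$\Omega=(M'+M'')^{-1}(I+M''M'),\qquad M'=2iV'J,\quad M''=2iV''J.$$
They satisfy
$$\prod_jw_j^2=\Gamma/\Delta,\qquad\prod_j(w_j^2-1)=\Lambda/\Delta, \tag{2.2}$$
where $\Gamma=4^n\det(JV'JV''-\frac14I)$ and $\Lambda=4^n\det(V'+\frac i2J)\det(V''+\frac i2J)$. For faithful states all $w_j>1$. The square of the product in Eq. (2.1) is then the determinant of a holomorphic function of $\Omega^2$, so $\mathcal F_0$ is real-analytic.

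We also use the Gaussian composition rules [3]. If $\rho$ is a GS, then $\sqrt\rho$ and $\sqrt\rho\,\rho_{V,d}\sqrt\rho$ are multiples of GSs. For the second operator, the CM depends only on $V$, the mean is affine in $d$, and the logarithm of the trace is quadratic in $d$. All coefficients are analytic in $V$.

One case is needed explicitly. Let $L=e^{-\lambda\hat N}$, where $\hat N$ is the total photon number of $m$ modes, and let $\nu=\frac12\coth\lambda$. Then $L\rho_{W,d}L=t(W,d)\,\rho_{W_L,d_L}$, with
$$\begin{aligned}W_L&=\nu I-(\nu^2-\tfrac14)(W+\nu I)^{-1},\qquad d_L=\sqrt{\nu^2-\tfrac14}\,(W+\nu I)^{-1}d,\\ t(W,d)&=(1-e^{-2\lambda})^{-m}\det(W+\nu I)^{-1/2}\,e^{-\frac12d^T(W+\nu I)^{-1}d}\le1.\end{aligned} \tag{2.3}$$

A Gaussian channel from $m$ to $n$ modes acts as
$$W\mapsto XWX^T+Y,\qquad d\mapsto Xd+d_0. \tag{2.4}$$
We allow $m=0$, in which case the channel is just the state $\rho_{Y,d_0}$. We denote by $\mathcal N_\varepsilon$ the channel that applies a centered Gaussian random displacement of covariance $\varepsilon I$.

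For an input shared among $k$ parties, the CMs of the fully separable GSs form the closed set [11]
$$\mathcal W=\{\eta+N:\ \eta=\eta_1\oplus\dots\oplus\eta_k\text{ pure},\ N\ge0\}. \tag{2.5}$$
The map $W\mapsto W_L$ is monotone and preserves pure product CMs. It therefore maps $\mathcal W$ into itself.

Finally, $|x\rangle$ denotes the coherent state of mean $x\in\mathbb R^{2m}$. Its complex amplitude is $z\in\mathbb C^m$, and its unnormalized version is $e_z=e^{z\cdot a^\dagger}|0\rangle$, with $\langle e_y|e_z\rangle=e^{y^\dagger z}$.

## III. Two inequalities

### A. Gaussian functionals on product states

We rely on the Gaussian Hölder inequality of Chen, Dafnis and Paouris [12, Theorem 1], a form of the Brascamp–Lieb inequality [13]. Let $(\xi_1,\dots,\xi_r)$ be centered, jointly Gaussian vectors whose covariance obeys $\Sigma\le2\bigoplus_i\Sigma_{ii}$. Then, for nonnegative measurable functions $f_i$,
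$$\mathbb E\prod_if_i(\xi_i)\le\prod_i\big[\mathbb Ef_i(\xi_i)^2\big]^{1/2}. \tag{3.1}$$

Consider a functional $h(\sigma)=\sum_i\mathrm{Tr}(B_i\sigma)\in[0,\infty]$ on $m$ modes, with bounded $B_i\ge0$. Assume that
$$h(|x\rangle\langle x|)=e^{-\frac12x^THx},\qquad H\ge0,\qquad[H_{jj},J]=0\quad(j=1,\dots,k), \tag{3.2}$$
where $H_{jj}$ is the diagonal block of party $j$.

Let party $j$ also hold a finite-dimensional space $E_j$, possibly trivial. For $G\ge0$ on $\bigotimes_jE_j$, let $\beta(G)$ be its largest expectation in a unit product vector. We call $\phi=\bigotimes_j\phi_j$ *elementary* if each $\phi_j$ is a finite sum $\sum_ae_{z_a}\otimes v_a$ with $v_a\in E_j$. We claim that every elementary vector satisfies
$$(h\otimes G)(|\phi\rangle\langle\phi|)\le\beta(G)\,\|\phi\|^2. \tag{3.3}$$

To prove this, write $|z|^2-\frac12x^THx=\mathrm{Re}\,z^TAz+z^\dagger Cz$, with $A$ symmetric and $C$ Hermitian. The last condition in Eq. (3.2) says that $A_{jj}=0$.

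The kernel $K(y,z)=\sum_i\langle e_y|B_i|e_z\rangle$ converges locally uniformly, by the Cauchy–Schwarz inequality and Dini's theorem. It is thus holomorphic in $(\bar y,z)$ and is determined by its diagonal:
$$K(y,z)=\exp\Big(\tfrac12z^TAz+\tfrac12\overline{y^TAy}+y^\dagger Cz\Big).$$
The inequality $|K(-z,z)|\le K(z,z)$ gives $C\ge0$. Applying $H\ge0$ to both $z$ and $iz$ gives $|\mathrm{Re}\,z^TAz|+z^\dagger Cz\le|z|^2$. Hence the real quadratic form
$$R(y,z)=\mathrm{Re}\,(z^TAz+y^TAy+2y^\dagger Cz)$$
obeys $|R|\le|y|^2+|z|^2$.

There is consequently a centered Gaussian pair $(\xi,\zeta)\in\mathbb C^m\times\mathbb C^m$ with
$$\mathrm{Var}\,[\mathrm{Re}(z\cdot\xi+y\cdot\zeta)]=\tfrac12\big(|y|^2+|z|^2+R(y,z)\big). \tag{3.4}$$
Its moments are $\mathbb E(z\cdot\xi)^2=z^TAz$, $\mathbb E(y\cdot\zeta)^2=y^TAy$ and $\mathbb E\,\overline{(y\cdot\zeta)}(z\cdot\xi)=y^\dagger Cz$. Therefore
$$K(y,z)=\mathbb E\big[\,\overline{e^{y\cdot\zeta}}\,e^{z\cdot\xi}\big].$$
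Since $A_{jj}=0$, each of the $2k$ blocks $\xi_j,\zeta_j$ is a standard circular Gaussian vector. Equation (3.4) and the bound on $R$ then give $\Sigma\le2\bigoplus_i\Sigma_{ii}$.

Associate with $\phi_j$ the function $f_j(u)=\sum_ae^{z_a\cdot u}v_a$. It satisfies $\mathbb E\|f_j(\xi_j)\|^2=\mathbb E\|f_j(\zeta_j)\|^2=\|\phi_j\|^2$, and
$$(h\otimes G)(|\phi\rangle\langle\phi|)=\mathbb E\Big\langle\bigotimes_jf_j(\zeta_j)\Big|G\Big|\bigotimes_jf_j(\xi_j)\Big\rangle\le\beta(G)\,\mathbb E\prod_j\|f_j(\zeta_j)\|\,\|f_j(\xi_j)\|.$$
Equation (3.1) now yields Eq. (3.3).

### B. A tangent bound on the fidelity

Let $\rho',\rho''$ be injective positive trace-class operators. Put
$$S'=(\sqrt{\rho'}\rho''\sqrt{\rho'})^{1/2},\qquad S''=(\sqrt{\rho''}\rho'\sqrt{\rho''})^{1/2},\qquad f=\mathrm{Tr}S'=\mathrm{Tr}S''=\sqrt{\mathcal F(\rho',\rho'')}.$$
For positive $\tau$, define the possibly infinite quantities
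$$\ell'(\tau)=\big\|S''^{-1/2}\sqrt{\rho''}\sqrt\tau\big\|_2^2,\qquad\ell''(\tau)=\big\|S'^{-1/2}\sqrt{\rho'}\sqrt\tau\big\|_2^2. \tag{3.5}$$
Expansion in the eigenbases of $S''$ and $S'$ shows that both are sums of bounded positive linear functionals. Moreover, $\ell'(\rho')=\ell''(\rho'')=f$.

Let $G>0$ be bounded, with bounded inverse, on an auxiliary Hilbert space. If $\tau''\le\mathrm{const}\cdot\rho''\otimes1$, then
$$\mathcal F(\tau',\tau'')\le(\ell'\otimes G)(\tau')\;(\ell''\otimes G^{-1})(\tau''). \tag{3.6}$$
This is a version of Alberti's bound [14] for unbounded observables.

Indeed, we may assume that the right-hand side is finite. The hypothesis gives $\sqrt{\tau''}=(\sqrt{\rho''}\otimes1)Z$ with $Z$ bounded, so
$$\sqrt{\tau'}\sqrt{\tau''}=\big[(S''^{-1/2}\sqrt{\rho''}\otimes G^{1/2})\sqrt{\tau'}\big]^\dagger\,\big[(S''^{1/2}\otimes G^{-1/2})Z\big].$$
The polar decomposition reads $\sqrt{\rho'}\sqrt{\rho''}=S'^{1/2}US''^{1/2}$, with $U$ unitary. The second bracket therefore has squared Hilbert–Schmidt norm $(\ell''\otimes G^{-1})(\tau'')$. The Cauchy–Schwarz inequality gives Eq. (3.6).

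Taking $\tau''=\rho''$ and no auxiliary space, we find
$$\mathcal F(\tau,\rho'')\le f\,\ell'(\tau),\quad\text{with equality at }\tau=\rho'. \tag{3.7}$$

## IV. Fidelity between the outputs of two Gaussian channels

Let $\Phi',\Phi''$ be arbitrary Gaussian channels with $n$ output modes, and set $\delta=d_0'-d_0''$. Let the columns of $P$ be a basis of the orthogonal complement of $\mathrm{Ran}X'+\mathrm{Ran}X''$. Our main result is
$$\boxed{\ \mathfrak F(\Phi',\Phi'')=e^{-\frac12\delta^TP[P^T(Y'+Y'')P]^{-1}P^T\delta}\sup_{W'\in\mathcal W',\,W''\in\mathcal W''}\mathcal F_0\big(X'W'X'^T+Y',\,X''W''X''^T+Y''\big).\ } \tag{4.1}$$
If the complement is trivial, the exponential equals 1.

Now let $\Psi',\Psi''$ be any channels, Gaussian or not, with a common output. Let their inputs be shared among the same parties as those of $\Phi'$ and $\Phi''$, respectively. Then
$$\boxed{\ \mathfrak F(\Phi'\otimes\Psi',\Phi''\otimes\Psi'')=\mathfrak F(\Phi',\Phi'')\,\mathfrak F(\Psi',\Psi'').\ } \tag{4.2}$$
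On the left, each party may entangle its inputs to the two factors.

Denote by $\mathfrak F_G$ the supremum (1.2) restricted to Gaussian separable inputs. It equals the right-hand side of Eq. (4.1). To see this, optimize the input means in Eq. (2.1) using
$$\min_{x\in\ker P^T}(\delta+x)^T(V'+V'')^{-1}(\delta+x)=\delta^TP[P^T(V'+V'')P]^{-1}P^T\delta,$$
and note that $P^T(V'+V'')P=P^T(Y'+Y'')P$.

It thus suffices to prove
$$\mathfrak F(\Phi'\otimes\Psi',\Phi''\otimes\Psi'')\le\mathfrak F_G\;\mathfrak F(\Psi',\Psi''). \tag{4.3}$$
Trivial $\Psi',\Psi''$ then give Eq. (4.1), and product inputs give the reverse inequality in Eq. (4.2). As in Ref. [7], we obtain the upper bound from a Gaussian operator attached to an optimal CM.

### A. Regularization

For $\lambda>0$ and $\varepsilon\ge0$, put $\Phi_{\lambda\varepsilon}(\sigma)=\mathcal N_\varepsilon\Phi(L\sigma L)$. Let $f_{\lambda\varepsilon}^2$ be the supremum of $\mathcal F(\Phi'_{\lambda\varepsilon}(\sigma'),\Phi''_{\lambda\varepsilon}(\sigma''))$ over Gaussian separable inputs.

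The objective is jointly continuous in $\varepsilon$ and the input moments. It is at most $t(W',d')\,t(W'',d'')$, which tends to zero when any moment diverges. Since $f_{\lambda\varepsilon}\ge f_{\lambda0}>0$, the supremum is attained on a compact set independent of $\varepsilon$. Consequently,
$$\lim_{\varepsilon\to0}f^2_{\lambda\varepsilon}=f^2_{\lambda0}\le\mathfrak F_G. \tag{4.4}$$
The last inequality holds because $t\le1$ and $W_L\in\mathcal W$.

Fix $\lambda,\varepsilon>0$ and a maximizing pair. Its outputs $\rho',\rho''$ are multiples of faithful GSs, and we apply Sec. III B to them, with $f=f_{\lambda\varepsilon}$.

We absorb local Gaussian unitaries into the two maps, so that each maximizing input has zero mean and a CM of the form $W_*=\frac12I+N$, $N\ge0$. This leaves the separable states and the set $\mathcal W$ unchanged.

### B. Conditions at the Gaussian optimum

We show that $h=f^{-1}\,\ell'\circ\Phi'_{\lambda\varepsilon}$ satisfies Eq. (3.2). By symmetry, so does $f^{-1}\,\ell''\circ\Phi''_{\lambda\varepsilon}$.

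Up to a Gaussian unitary and a positive factor, $S''=\prod_js_j^{\hat n_j}$ with $0<s_j<1$. In that frame, for any positive trace-class $B$,
$$\mathrm{Tr}(S''^{-1}B)=\mathrm{const}\int\langle e_{\tilde z}|B|e_{\tilde z}\rangle\,e^{-|z|^2}\,\mathrm d^{2n}z,\qquad\tilde z_j=z_j/\sqrt{s_j}.$$
Take $B=\sqrt{\rho''}\,\Phi'_{\lambda\varepsilon}(\rho_{W,d})\sqrt{\rho''}$. By the composition rules, the integrand is the exponential of a real quadratic polynomial in $(z,d)$ whose coefficients are analytic in $W$.

The finiteness of $h(\rho_{W,d})$ is therefore an open condition on $W$ alone. Where it holds, $h$ is analytic in $(W,d)$ and $\ln h$ is quadratic in $d$. It holds at $W_*$, because $h(\rho_{W_*,0})=1$.

The output at $W_*$ is faithful. Equations (2.3) and (2.4) hence define a multiple $\tau(W,d)$ of a faithful GS for all $(W,d)$ in a full neighborhood of $(W_*,0)$, including unphysical $W$. On this neighborhood, both $\mathcal F(\tau(W,d),\rho'')$ and $f\ell'(\tau(W,d))$ are analytic. By Eq. (3.7) they touch at $(W_*,0)$, so their gradients agree there.

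Optimality now implies that $h$ has nonpositive derivative along every smooth curve in $\mathcal W'\times\mathbb R^{2m}$ starting at $(W_*,0)$.

Variation of $d$ gives
$$g(d):=h(\rho_{W_*,d})=e^{-\frac12d^T\tilde Hd}$$
for some real symmetric $\tilde H$. For $M\ge0$, the value $h(\rho_{W_*+uM,0})$ is the average of $g$ over a centered Gaussian of covariance $uM$. The derivative of $h$ in the direction $M$ is thus $-\frac12\mathrm{Tr}(\tilde HM)$. By linearity, this holds for every symmetric $M$.

Three families of curves, with small $u\ge0$, stay in $\mathcal W'$:

1. The curves $W_*+uM$ with $M\ge0$ give $\tilde H\ge0$.
2. The curve $W_*-uN$ gives $\mathrm{Tr}(\tilde HN)\le0$, and hence $\tilde HN=0$.
3. The curves $\frac12e^{\pm uM}+N$, with $M$ symmetric, block-diagonal and anticommuting with $J$, give $\mathrm{Tr}(\tilde HM)=0$. Hence $[\tilde H_{jj},J]=0$.

It remains to remove the noise $N$. Put $Q(x)=h(|x\rangle\langle x|)$. Then $g$ is the convolution of $Q$ with a centered Gaussian of covariance $N$. So $Q$ is finite somewhere, hence everywhere, and has the form $Q(0)\,e^{b^Tx-\frac12x^THx}$. Gaussian integration gives
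$$(I+HN)^{-1}b=0,\qquad\tilde H(I+NH)=H,\qquad Q(0)=\det(I+HN)^{1/2}.$$
Since $\tilde HN=0$, we obtain $b=0$, $H=\tilde H$ and $Q(0)=1$. This proves Eq. (3.2).

### C. Arbitrary separable inputs

Let $\sigma',\sigma''$ be finite mixtures of elementary vectors. Their non-Gaussian parts lie in finite-dimensional local subspaces of the inputs of $\Psi'$ and $\Psi''$. Such mixtures are dense among the fully separable states.

Alberti's theorem [14] states that
$$\sqrt{\mathcal F(\omega',\omega'')}=\inf_G\tfrac12\big[\mathrm{Tr}(G\omega')+\mathrm{Tr}(G^{-1}\omega'')\big],$$
over bounded $G>0$ with bounded inverse. The bracket is convex in $G$ and affine in the states. The separable states on our finite-dimensional subspaces form compact convex sets. For any $\theta>\mathfrak F(\Psi',\Psi'')$, Sion's minimax theorem [15] therefore provides a $G$ with
$$\beta'\beta''\le\theta,\qquad\beta'=\beta\big(\Psi'^*(G)\big),\quad\beta''=\beta\big(\Psi''^*(G^{-1})\big).$$
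Here the operators are compressed to those subspaces.

Choose $0<\varepsilon'<\varepsilon$ and set
$$\tau'=(\Phi'_{\lambda\varepsilon}\otimes\Psi')(\sigma'),\qquad\tau''=(\Phi''_{\lambda\varepsilon'}\otimes\Psi'')(\sigma'').$$
We first check that $\tau''\le\mathrm{const}\cdot\rho''\otimes1$. The state $\sigma''$ is dominated by a finite sum of operators $|x\rangle\langle x|\otimes|v\rangle\langle v|$. It is thus enough to dominate $\Phi''_{\lambda\varepsilon'}(|x\rangle\langle x|)$ by a multiple of $\rho''$.

Let $V_0$ be the output CM of $\Phi''_{\lambda0}$ on coherent states. By monotonicity, the CM of $\rho''$ is at least $V_0+\varepsilon I$. The two operators are therefore mixtures of displaced copies of $\rho_{V_0,0}$, with Gaussian weights of covariance $\varepsilon'I$ and at least $\varepsilon I$, respectively. The ratio of these weights is bounded, as required.

Comparison of the Gaussian densities also gives $\mathcal N_{\varepsilon'}\le(\varepsilon/\varepsilon')^n\mathcal N_\varepsilon$ as completely positive maps. Equations (3.6) and (3.3) then yield
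$$\mathcal F(\tau',\tau'')\le f\beta'\cdot(\varepsilon/\varepsilon')^nf\beta''\le(\varepsilon/\varepsilon')^nf^2\theta.$$
Let $\varepsilon'\uparrow\varepsilon$ and $\theta\downarrow\mathfrak F(\Psi',\Psi'')$. By density, all fully separable inputs satisfy
$$\mathcal F\big((\Phi'_{\lambda\varepsilon}\otimes\Psi')(\sigma'),(\Phi''_{\lambda\varepsilon}\otimes\Psi'')(\sigma'')\big)\le f^2_{\lambda\varepsilon}\,\mathfrak F(\Psi',\Psi''). \tag{4.5}$$

This statement is unaffected by the local unitaries absorbed earlier, so we return to the original maps. Let $\varepsilon\to0$ and use Eq. (4.4). Then let $\lambda\to0$, so that $L\sigma L\to\sigma$ in trace norm. This gives Eq. (4.3) and completes the proof.

## V. Explicit results

### A. Multipartite Gaussian states

Take $\Phi'$ to be a GS $\rho=\rho_{V,d}$ and $\Phi''$ the identity on $k$ parties. Then Eq. (1.2) is the largest fidelity $\mathcal F_{\rm sep}(\rho)$ with a fully separable state. It determines the Bures and geometric measures of entanglement [16]. For every $k$,
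$$\mathcal F_{\rm sep}(\rho)=\max_{\gamma\le V,\ \eta}\ \det(\gamma+\eta)^{-1/2}, \tag{5.1}$$
where $\gamma$ is a pure CM and $\eta$ a pure product CM. A closest fully separable state is $\rho_{V-\gamma+\eta,\,d}$. For $k=2$ this is the result of Ref. [7].

The maximum exists because $\gamma$ ranges over a compact set and the determinant diverges with $\eta$. The pure states $\gamma$ and $\eta$ have fidelity $\det(\gamma+\eta)^{-1/2}$. Adding the noise $V-\gamma$ to both proves the inequality $\ge$.

For the converse, Eq. (4.1) and continuity allow us to take a Gaussian competitor
$$\sigma=\int|\eta_x\rangle\langle\eta_x|\,\mathrm d\mu(x),$$
where $\eta_x$ are displaced copies of $\eta$ and $\mu$ is a nondegenerate Gaussian measure. Up to a Gaussian factor, $\langle v|\eta_x\rangle$ is holomorphic in the complex displacement. The mean-value inequality therefore gives $|\eta_x\rangle\langle\eta_x|\le C_x\sigma$.

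Hence the vectors $y_x=\sigma^{-1/2}\eta_x$ exist, and $\int|y_x\rangle\langle y_x|\,\mathrm d\mu=1$. They are Gaussian with a common CM, because $\sigma^{-1/2}$ only rescales the Bargmann variables in the Williamson frame of $\sigma$.

By Ref. [5, Theorem 3.2], some Gaussian unitary $U$ satisfies $\mathrm{Tr}(\sqrt\sigma\sqrt\rho\,U)=\sqrt{\mathcal F(\rho,\sigma)}$. The Gaussian vectors $\psi_x=\sqrt\rho\,Uy_x$ have a common CM $\gamma$ and satisfy $\int|\psi_x\rangle\langle\psi_x|\,\mathrm d\mu=\rho$. Thus $\gamma\le V$, and
$$\sqrt{\mathcal F(\rho,\sigma)}=\int\langle\eta_x|\psi_x\rangle\,\mathrm d\mu\le\det(\gamma+\eta)^{-1/4}\int\|\psi_x\|\,\mathrm d\mu\le\det(\gamma+\eta)^{-1/4}.$$
This proves Eq. (5.1).

Equation (4.2) adds that $\mathcal F_{\rm sep}(\rho\otimes\omega)=\mathcal F_{\rm sep}(\rho)\,\mathcal F_{\rm sep}(\omega)$ for *every* $k$-partite state $\omega$, Gaussian or not.

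### B. Permutation-symmetric Gaussian states

Let each of $k\ge2$ parties hold one mode. Let the CM have diagonal blocks $V_1$ and equal symmetric off-diagonal blocks $V_2$. This family includes the noisy continuous-variable GHZ states.

The collective mode has CM $V_c=V_1+(k-1)V_2$, and each of the $k-1$ relative modes has CM $V_r=V_1-V_2$. One single-mode symplectic map, applied by all parties, brings them to
$$V_r=\mathrm{diag}(a,a'),\qquad V_c=\mathrm{diag}(b',b),\qquad\kappa^2:=ab\le a'b'.$$
Equivalently, $\kappa^2$ is the smaller eigenvalue of $J^TV_rJV_c$.

If $\kappa\ge\frac12$, then $\min(a,b')\min(a',b)\ge\frac14$. One pure single-mode CM then lies below both $V_r$ and $V_c$, so the state is fully separable. If $\kappa<\frac12$, we obtain
$$\mathcal F_{\rm sep}=(1-t^2)^{\frac{k-1}2}\sqrt{1-(k-1)^2t^2},\qquad t=\frac{2T}{k+\sqrt{k^2-4(k-1)T^2}},\qquad T=\frac{1-4\kappa^2}{1+4\kappa^2}. \tag{5.2}$$

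To prove it, define $r,r'>0$ by $\tanh r=t$ and $\tanh r'=(k-1)t$. The definition of $t$ says that $\tanh(r+r')=T$, that is, $e^{-(r+r')}=2\kappa$. After a common local squeezing we may therefore assume $a=\frac12e^{-2r}$ and $b=\frac12e^{-2r'}$.

In Eq. (5.1), choose $\eta=I/2$. Choose $\gamma$ equal to $\mathrm{diag}(a,\frac1{4a})$ on the relative modes and $\mathrm{diag}(\frac1{4b},b)$ on the collective mode. This gives the lower bound $\mathrm{sech}^{k-1}r\;\mathrm{sech}\,r'$, which is the value (5.2).

For the upper bound, use the commuting relative positions and collective momentum to form
$$B=\exp\Big[-\tfrac12(e^{2r}-1)\sum_{\rm rel}\hat q^2-\tfrac12(e^{2r'}-1)\,\hat p_c^2\Big].$$
Its coherent-state expectation is $\langle0|B|0\rangle\,e^{-x^THx/2}$. Here $H$ equals $2\tanh r$ on the relative positions, $2\tanh r'$ on the collective momentum, and zero elsewhere. Each diagonal block of $H$ is $\frac{2(k-1)t}{k}I$, so Eq. (3.3) applies. For every fully separable $\sigma$, the Cauchy–Schwarz inequality then gives
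$$\mathcal F(\rho,\sigma)\le\mathrm{Tr}(B^{-1}\rho)\,\mathrm{Tr}(B\sigma)\le\mathrm{Tr}(B^{-1}\rho)\,\langle0|B|0\rangle=\mathrm{sech}^{k-1}r\;\mathrm{sech}\,r'.$$

For $k=2$, Eq. (5.2) reduces to the value $8\kappa/(1+2\kappa)^2$ of Ref. [6]. For $k\to\infty$ at fixed $\kappa$, it tends to $4\kappa/(1+4\kappa^2)$.

### C. Two Gaussian states of four or more modes

Without inputs, Eq. (4.1) reduces to Eq. (2.1). Reference [3] remarked that explicit formulae for more than two modes appear hard to find. We now determine where they stop.

**Four modes.** Put $w_j=\cosh\theta_j$ with $\theta_j\ge0$, so that $\mathcal F_0=\Delta^{-1/2}e^{\theta_1+\dots+\theta_4}$. Let $c=\sqrt{\Gamma/\Delta}$ and $s=\sqrt{\Lambda/\Delta}$. Let $e_1,e_2$ be the first two elementary symmetric functions of the numbers $\cosh2\theta_j=2w_j^2-1$. They are polynomials in $\mathrm{Tr}\,\Omega^2$ and $\mathrm{Tr}\,\Omega^4$. Then
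$$\mathcal F_0=\Delta^{-1/2}\big(x+\sqrt{x^2-1}\big),$$
where $x$ is the largest root of the quartic
$$(x^2-1)\big[x^2-4(c+s)x+e_2+1\big]-2e_1(c-s)x+\tfrac14e_1^2+4(c-s)^2. \tag{5.3}$$

To verify this, let $x_i=\cosh\varphi_i$, where $\varphi_i$ are the four sums $\theta_1\pm\theta_2\pm\theta_3\pm\theta_4$ with an even number of minus signs. By Eq. (2.2), the sums of $e^{\pm\theta_1\pm\dots\pm\theta_4}$ over even and odd sign patterns are $8(c+s)$ and $8(c-s)$. The addition formulae give $\sum_ix_i=4(c+s)$ and $\sum_{i<j}x_ix_j=e_2$.

Expanding into exponentials, we also find that $16\prod_i\cosh\frac{\varphi_i}2$ and $16\prod_i\sinh\frac{\varphi_i}2$ equal $2e_1+8(c-s)$ and $2e_1-8(c-s)$. Hence
$$\prod_i(x_i\pm1)=\big[\tfrac12e_1\pm2(c-s)\big]^2.$$
These four relations identify $\prod_i(x-x_i)$ with Eq. (5.3). Fewer modes are covered by appending vacua.

**Five modes.** The fidelity is a symmetric function of the $w_j$, so an unsolvable characteristic equation does not by itself exclude a formula by radicals. The following example does.

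Take zero means, $V'=\frac56I_{10}$ and $V''=\frac12D\otimes I_2$. Here $D$ is the tridiagonal $5\times5$ matrix with diagonal $(4,4,4,4,9)$ and unit off-diagonal entries. Its eigenvalues satisfy $m_j\ge2$. Then $\Delta^{1/2}$ is rational, and
$$\mathcal F_0=\Delta^{-1/2}\prod_ju_j,\qquad u_j=\frac{5m_j+3+4\sqrt{m_j^2-1}}{3m_j+5},\qquad w_j=\frac{5m_j+3}{3m_j+5}.$$

The characteristic polynomial of $D-4I$ is
$$x^5-5x^4-4x^3+15x^2+3x-5.$$
It is irreducible modulo 2. Modulo 5 it equals $x(x-1)(x+1)(x^2-3)$, with an irreducible quadratic factor. Its splitting field $\mathbb K$ therefore has Galois group $S_5$, and 5 is unramified in $\mathbb K$.

Next, $\prod_j(m_j^2-1)=419\cdot5395$ is divisible by 5 exactly once. At each prime of $\mathbb K$ above 5, one factor $m_j^2-1$ thus has valuation one and the others have valuation zero. By transitivity, every $j$ occurs in this way. The five factors are therefore independent modulo squares, and each square root $\sqrt{m_j^2-1}$ can be negated separately by an automorphism over $\mathbb K$.

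That automorphism sends $u_j$ to $1/u_j$, so $\mathcal F_0/u_j^2$ is a conjugate of $\mathcal F_0$. Suppose $\mathcal F_0$ were expressible by radicals over $\mathbb Q$. Then so would be its conjugates, and hence $u_j$, $w_j=\frac12(u_j+u_j^{-1})$ and $m_j$. This contradicts the unsolvability of $S_5$.

Appending vacua extends the example to every $n\ge5$. A general expression of the fidelity by radicals thus exists exactly for $n\le4$.

## VI. Conclusions

We have extended the Gaussian fidelity formula from two states to the output sets of two Gaussian channels with arbitrary fully separable inputs. Equation (4.1) shows that non-Gaussian inputs never bring these sets closer, and Eq. (4.2) shows that joint use with other channels gives no advantage either. The two-state formula of Refs. [3,4], which we used as an ingredient, is the case without inputs. The closest-separable-state theorem of Ref. [7] is the case of one fixed state and two parties.

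In general the answer is a finite-dimensional optimization rather than a closed expression. Section V C shows that radicals cannot suffice even without inputs, while Eqs. (5.2) and (5.3) give two cases where they do. Our proof does not cover mean-energy constraints, or the nonconvex reference sets that define the Bures discord.
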